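\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\let\epsilon=\varepsilon
\def\defn#1{\textbf{\textit{\boldmath #1}}}

\title{Flat Folding an Unassigned Single-Vertex Complex\\
  with One Maximum Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Chung, Demaine, Hendrickson, and Luo showed how to decide in
  $O(n\log^3 n)$ time whether an embedded planar multigraph with prescribed
  edge lengths folds onto a line with no angle left flat.
  Their proof combines a characterization of foldable cycles, a theorem on
  gluing folded faces, and a multiple-source multiple-sink planar flow
  algorithm.  We give a short proof that needs none of the three.
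  We cut the faces greedily into quadrilaterals, weight each quadrilateral by
  the position of its shortest side, and take any maximum spanning tree of the
  diagonals.  The graph folds flat exactly when the vertex coordinates are
  monotone along this tree and its dual tree, and then a walk around the tree
  lists the layers of a folding.  Kruskal's algorithm gives $O(n\log n)$ time,
  and a planar spanning tree algorithm gives the optimal $O(n)$.
\end{abstract}

\section{Introduction}

In the graph flat folding problem, the input is a planar multigraph with a
combinatorial embedding and a length for each edge.  The goal is to lay the
graph along a line, in infinitesimally separated layers, keeping the lengths
and the embedding and creating no crossings.  Each angle between consecutive
edges then becomes a \defn{valley} ($0^\circ$), a \defn{mountain}
($360^\circ$), or \defn{flat} ($180^\circ$).  The problem models the flat
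folding of polygons glued around a single vertex, whose corner angles play the
role of the edge lengths.

The general problem is strongly NP-complete \cite{foldeq}, but it takes linear
time if all angles are prescribed \cite{jocg}.  We consider the case between
these two, where flat angles are excluded and the mountains and valleys are
ours to choose.  Table~\ref{table:bounds} lists the known bounds in terms of
the number $n$ of angles.

\begin{table}[h]
  \centering
  \begin{tabular}{lll}
    Source & Method & Time \\ \hline
    Akitaya, Fulek, and T\'oth \cite{weak} & general weak embedding
      & $O(n^2\log n)$ \\
    Chung et al.\ \cite{chung} & planar maximum flow & $O(n\log^3 n)$ \\
    This paper & maximum spanning tree & $O(n)$
  \end{tabular}
  \caption{Algorithms for graph flat folding without flat angles.}
  \label{table:bounds}
\end{table}

Chung et al.\ search for a mountain/valley assignment.  They encode the
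recursive description of the foldable assignments of a cycle
\cite[Corollary 12.2.12]{gfalop} as Boolean constraints, prove that the
constraints form a planar bipartite graph, and solve them with the flow
algorithm of Borradaile et al.\ \cite{flow}.  A theorem of Abel et al.\
\cite{jocg} then assembles the folded faces into a folded graph.

\paragraph{Our results.}
We prove the theorem of Chung et al., including its three extensions, with
running time $O(n)$.  The proof never examines mountain/valley assignments, and
equal edge lengths need no separate cases.  Correctness depends only on planar
duality and elementary topology of the sphere.  Kruskal's algorithm already
suffices to beat the earlier time bound.

\paragraph{Connection to graph drawing.}
Several of our ingredients are borrowed.  The rule for cutting off a
quadrilateral is the crimp of single-vertex origami \cite{bernhayes,gfalop},
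which also underlies \cite{chung}.  Angelini et al.\ \cite{strip} insert
similar shortcuts into faces to test strip planarity, a closely related
problem.  Fulek \cite{fulek} characterizes the positive instances of that
problem by two obstructions, trapped vertices and crossing cups and caps.  Our
necessity proof ends in an obstruction of this kind, though it does not use his
theorem.  Our sufficiency proof combines three familiar devices: augmentation
to a single source and sink \cite{dbt}, the curve that runs between two
interlocking trees \cite{kauffman,felsner}, and drawing vertices as bars
\cite{rt,tt}.  What is new, to our knowledge, is that a maximum spanning tree
makes all of the choices correctly.

\paragraph{Organization.}
Section~\ref{sec:background} gives definitions and standard facts, and
Section~\ref{sec:overview} outlines the algorithm.
Section~\ref{sec:crimp} builds the two trees.
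Sections~\ref{sec:sufficient} and~\ref{sec:necessary} prove the two directions
of the characterization.
Section~\ref{sec:together} derives the main result and its extensions.

\section{Background}\label{sec:background}

Until the extensions, $G$ is a connected plane multigraph with at least one
edge and a designated exterior face.  Adding, subtracting, or comparing two
lengths takes unit time.

In a folding without flat angles, all edges at a vertex leave it in the same
direction.  So the vertices split into \defn{left} and \defn{right} vertices,
and they have coordinates $h$ such that
\begin{equation}\label{eq:alt}
  \text{every edge joins a left vertex $u$ to a right vertex $v$
  and has length $h(v)-h(u)\ge0$.}
\end{equation}
A graph search either shows that this is impossible or finds the split and the
coordinates, which are unique up to a translation and a half-turn.  We allow
length zero in~\eqref{eq:alt} for use in Section~\ref{sec:flat}.

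An \defn{$\epsilon$-drawing} is a crossing-free polygonal drawing of $G$, with
the given embedding and exterior face, such that along each edge $uv$ the $x$
coordinate stays within $\epsilon$ of a continuous monotone function going from
$h(u)$ to $h(v)$.  The graph \defn{folds flat} with coordinates $h$ if it has
an $\epsilon$-drawing for every $\epsilon>0$.  Since a drawing can be
compressed vertically at will, this is the weak-embedding formulation of flat
folding from \cite[Section~1]{chung}; compare the expanded drawings of
\cite[Section~2]{jocg}.

We use the following textbook facts about planar duality
(see \cite[Chapter~4]{diestel}).

\begin{lemma}\label{lem:dual}
  Let $A$ and $B$ be dual connected multigraphs on the sphere, and let $T$ be a
  spanning tree of $A$.
  \begin{enumerate}
  \item[(a)] The duals of the edges outside $T$ form a spanning tree of $B$,
    and every spanning tree of $B$ arises in this way.
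  \item[(b)] For $e\in T$, the duals of the edges of $A$ joining the two
    components of $T-e$ form a simple closed curve that separates these
    components.
  \end{enumerate}
\end{lemma}

The next result serves only to improve our running time from $O(n\log n)$ to
$O(n)$.

\begin{theorem}[\cite{ct}; see also \cite{mares}]\label{thm:mst}
  A maximum-weight spanning tree of a connected planar multigraph can be found
  in linear time, using only comparisons of weights.
\end{theorem}

\section{Algorithm Overview}\label{sec:overview}

After computing $h$, the algorithm takes three steps.
\begin{enumerate}
\item Cut quadrilaterals off each face until only two sides remain.
\item Among the diagonals that join right vertices, find a maximum spanning
  tree~$R$.  In each quadrilateral not used by $R$, take the other diagonal.
  These diagonals form a tree $L$ on the left vertices.
\item Root both trees on the exterior face.  Accept if moving toward the root
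  never decreases $h$ in $R$ and never increases $h$ in~$L$.
\end{enumerate}
All ties may be broken arbitrarily.

\section{Crimps and Diagonals}\label{sec:crimp}

View $G$ on the sphere, so that each face is an open disk bounded by a closed
walk of even length.  A vertex may appear at several corners of this walk.
If the walk has at least four sides, choose consecutive corners $a,b,c,d$ such
that the side $bc$ is no longer than either $ab$ or $cd$.  Reversing the names
if needed, assume that $b$ is a left vertex.  Then
\begin{equation}\label{eq:crimp}
  h(d)\le h(b)\le h(c)\le h(a).
\end{equation}
A \defn{crimp} adds the \defn{chord} $da$, of length $h(a)-h(d)$, inside the
face.  It preserves \eqref{eq:alt} and cuts off a quadrilateral $g=abcd$; see
Figure~\ref{fig:crimp}.  Define
\[
  \ell(g)=h(b),\qquad r(g)=h(c),\qquad w(g)=\ell(g)+r(g).
\]
Keep crimping what remains of the face until it is a digon.  Let $Q$ be the
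graph obtained by doing this in every face of~$G$.

\begin{figure}[h]
  \centering
  \begin{tikzpicture}[
      lv/.style={circle,fill=blue,inner sep=1.8pt},
      rv/.style={circle,fill=red,inner sep=1.8pt}]
    \node[lv,label=left:$d$] (d) at (0,0) {};
    \node[rv,label=right:$c$] (c) at (3,0.6) {};
    \node[lv,label=left:$b$] (b) at (1.2,1.2) {};
    \node[rv,label=right:$a$] (a) at (4.3,1.8) {};
    \draw[thick] (a)--(b)--(c)--(d);
    \draw[dashed] (d) .. controls (4.3,-0.3) .. (a);
    \node[lv,label=left:$d$] (D) at (7,0) {};
    \node[rv,label=left:$c$] (C) at (7,1.8) {};
    \node[lv,label=right:$b$] (B) at (8.8,1.8) {};
    \node[rv,label=right:$a$] (A) at (8.8,0) {};
    \draw[thick] (A)--(B)--(C)--(D);
    \draw[dashed] (D)--(A);
    \draw[red] (C)--(A);
    \draw[blue] (B)--(D);
  \end{tikzpicture}
  \caption{Left: A crimp, with its chord dashed.  Right: The same quadrilateral
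    opened up, with its right diagonal $ca$ and left diagonal $bd$.}
  \label{fig:crimp}
\end{figure}

Any walk in $Q$ \defn{expands} to a walk in $G$: repeatedly push a chord across
the quadrilateral it cut off, replacing it by the other three sides.
By~\eqref{eq:crimp}, \emph{expansion changes neither the minimum nor the
maximum of $h$ on the walk.}  In particular, the two vertices of a face's final
digon attain the minimum and maximum of $h$ on that face.  Let $s$ and $t$ be
the left and right vertices of the digon of the exterior face.

In each quadrilateral $g$, draw the \defn{right diagonal} $ca$ and the
\defn{left diagonal} $bd$, crossing once, and give both weight $w(g)$.  The
right vertices and diagonals form a plane multigraph $A$, and the left vertices
and diagonals form a plane multigraph~$B$.  Both may have loops.

\begin{lemma}\label{lem:AB}
  The graphs $A$ and $B$ are connected and dual to each other.
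\end{lemma}
\begin{proof}
  The right diagonals cut the quadrilaterals into triangles.  Each triangle and
  each digon has exactly one left corner.  The pieces around a left vertex fit
  together into an open disk, which is a face of~$A$.  So every face of $A$ is
  a disk, which makes $A$ connected, and every face contains exactly one vertex
  of~$B$.  Each edge of $B$ crosses just its partner in~$A$.
\end{proof}

Let $R$ be any maximum-weight spanning tree of $A$, and let $L$ consist of the
left diagonals of the quadrilaterals that $R$ does not use.  By
Lemma~\ref{lem:dual}(a), $L$ is a minimum-weight spanning tree of~$B$.  Root
$R$ at $t$ and $L$ at~$s$.  Call $R$ \defn{monotone} if
$h(\text{child})\le h(\text{parent})$ on each of its edges, and call $L$
\defn{monotone} if $h(\text{child})\ge h(\text{parent})$ on each of its edges.

\section{From Monotone Trees to a Folding}\label{sec:sufficient}

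The order of the layers can be read off by walking between the two trees.

\begin{theorem}\label{thm:sufficient}
  If $R$ and $L$ are monotone, then $G$ folds flat.
\end{theorem}
\begin{proof}
  The trees use different quadrilaterals, so we can thicken them into two
  disjoint disks.  Every edge of $Q$ crosses the annulus between these disks
  once, so the edges meet both disks in the same cyclic order.  Number them
  $e_1,\dots,e_m$ clockwise around $R$, and hence counterclockwise around $L$,
  with the exterior digon between $e_m$ and~$e_1$.  This is the order in which
  a walk around either tree, starting at its root, meets the edges of~$Q$.
  Between two visits to a vertex, such a walk stays in the subtree of that
  vertex.  Hence:
  \begin{itemize}
  \item[$(*)$] If $i<j<k$ and both $e_i$ and $e_k$ are incident to $v$, then
    $e_j$ is incident to $v$ or to a descendant of~$v$.
  \end{itemize}

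  Put $x(v)=h(v)\pm\epsilon/(2+\operatorname{depth}v)$, with $+$ for right
  vertices and $-$ for left vertices.  By monotonicity, the proper descendants
  of a right vertex have strictly smaller $x$, and those of a left vertex have
  strictly larger~$x$.  Draw $e_j=uv$ as the horizontal segment from $(x(u),j)$
  to $(x(v),j)$.  Draw each vertex $v$ as a vertical bar at $x(v)$, reaching
  from its first edge to its last.

  By $(*)$, an edge at the height of this bar either is incident to $v$ or
  stops short of the bar.  Two bars cannot meet either, because an edge at the
  end of one would touch the other.  So the drawing has no crossings.  It has
  the correct cyclic order at every vertex, and its unbounded face is the digon
  between $e_m$ and~$e_1$.  Delete the chords, and shrink each bar to a point
  within a thin neighborhood of the bar.  The result is an $\epsilon$-drawing
  of~$G$.
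\end{proof}

\section{From a Folding to Monotone Trees}\label{sec:necessary}

The weights enter only in the converse, through one observation: if
$\ell+r<\alpha+\beta$, then $\ell<\alpha$ or $r<\beta$.

\begin{theorem}\label{thm:necessary}
  If $G$ folds flat, then $R$ and $L$ are monotone.
\end{theorem}
\begin{proof}
  A half-turn exchanges left with right and negates the weights, so it suffices
  to treat~$R$.  Fix an $\epsilon$-drawing of $G$, where $2\epsilon$ is less
  than the difference between any two distinct values of~$h$.  Add the chords
  and diagonals to it as curves on the sphere, with no restriction on their
  $x$ coordinates.  A rightmost point of $G$ lies on the exterior face, so
  $h(t)$ is the maximum of~$h$.

  Suppose that some vertex $p$ of $R$ has a parent with smaller coordinate, and
  let $\beta=h(p)$.  Follow $R$ from $p$ toward $t$, stopping at the next vertex
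  $q$ with $h(q)\ge\beta$.  We name each diagonal after its quadrilateral.
  Every edge $g$ of the path from $p$ to $q$ has an endpoint with $h<\beta$, so
  $r(g)<\beta$.  Let $e$ be an edge of this path minimizing $\ell$, and let
  $\alpha=\ell(e)$.  Replace each diagonal $ca$ of the path by the two sides
  $cba$, and expand.  This yields a walk $P$ in $G$ from $p$ to $q$ on which
  $h\ge\alpha$.

  Lemma~\ref{lem:dual}(b), applied to $e$, gives a simple closed curve $C$ of
  left diagonals that separates $p$ from~$q$.  For each $g$ on $C$, the right
  diagonal of $g$ could replace $e$ in~$R$.  Since $R$ is maximum,
  \[
    \ell(g)+r(g)\le \ell(e)+r(e)<\alpha+\beta .
  \]

  Choose a point $o$ of the plane with $x$ coordinate less than
  $\min h-\epsilon$.  For each $g=abcd$ on $C$, close up its left diagonal $bd$
  into a loop with the straight segments $ob$ and~$do$.  We claim that this loop
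  is contractible in the sphere minus $\{p,q\}$.  One of two cases applies.
  \begin{itemize}
  \item \emph{Case $r(g)<\beta$.}  Push the diagonal onto the sides $bcd$ and
    expand.  This deformation touches only vertices with $h<\beta$, so it
    avoids $p$ and~$q$.  The loop now lies in the half-plane $x<\beta-\epsilon$,
    which contains neither $p$ nor $q$, and it contracts there.
  \item \emph{Case $\ell(g)<\alpha$.}  The two segments lie in the half-plane
    $x<\alpha-\epsilon$, which $P$ avoids, and the interior of the diagonal
    avoids all of~$G$.  So the loop misses $P$, and hence misses a simple arc
    from $p$ to~$q$.  The complement of this arc in the sphere is an open disk,
    and the loop contracts there.
  \end{itemize}
  When we concatenate these loops in order along $C$, the segments cancel.  So
  $C$ is also contractible in the sphere minus $\{p,q\}$, which is impossible
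  for a simple closed curve separating $p$ from~$q$.
\end{proof}

\section{Putting Things Together}\label{sec:together}

It remains to bound the running time.

\begin{corollary}\label{cor:main}
  Let $G$ be a connected plane multigraph with $n$ angles, given with its edge
  lengths and exterior face.  In $O(n)$ time, we can either find a flat folding
  of $G$ without flat angles or report that none exists.
\end{corollary}
\begin{proof}
  The algorithm of Section~\ref{sec:overview} is correct by
  Theorems~\ref{thm:sufficient} and~\ref{thm:necessary}.
  To crimp a face, keep its sides in a cyclic list, and start with all of them
  in a queue.  Take sides from the queue, crimping at any that is still present
  and no longer than its two neighbors, until two sides remain.  Only the new
  chord and its two neighbors can become eligible after a crimp, so we enqueue
  these three.  Each crimp shortens the list by two, so $Q$ takes $O(n)$ time
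  to build.

  We find $R$ in $O(n)$ time by Theorem~\ref{thm:mst}, or in $O(n\log n)$ time
  by Kruskal's algorithm.  Traversing the two trees tests monotonicity and
  produces the layer order $e_1,\dots,e_m$.
\end{proof}

Chung et al.\ \cite[Section~7]{chung} give three extensions, and all three
follow from our construction.  The criteria in the second and third are theirs.

\subsection{Extension to Prescribed Flat Angles}\label{sec:flat}

Suppose that the input lists the flat angles, necessarily zero or two at each
vertex.  Consecutive edges at a vertex leave in opposite directions exactly
when their angle is flat.  So a graph search again determines $h$ or finds a
contradiction, and the question is whether $G$ folds flat with
coordinates~$h$.

Subdivide each edge $uv$ by a vertex with coordinate $\max\{h(u),h(v)\}$.  This
does not change the answer, since in a drawing we may insert or erase such a
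vertex arbitrarily near the right end of the edge.  Now call all old vertices
left and all new vertices right.  Then \eqref{eq:alt} holds, and the algorithm
applies unchanged.

\subsection{Extension to Several Components}\label{sec:disconnected}

Suppose that the components form a rooted forest, and that each child must lie
in a given interior face of its parent, called its \defn{host}.  The
\defn{width} of a component, or of one of its faces, is $\max h-\min h$ over
its vertices.  The graph folds flat if and only if every component folds flat
and no child is wider than its host.

These conditions are necessary because a bounded face lies within the $x$ range
of its boundary.  Conversely, in the bar drawing of
Theorem~\ref{thm:sufficient}, the digon of each interior face is an empty
rectangle between consecutive layers, slightly wider than the face.  Working
down the forest, draw the children with a smaller $\epsilon$, compress them
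vertically, and stack them in this rectangle.

\subsection{Choosing the Exterior Face}

Suppose that $G$ is connected and no exterior face is given.  In a folding, the
exterior face attains both extremes of~$h$.  Any two faces with this property
give the same answer.  Indeed, the choice affects only the roots of $R$ and
$L$.  In a monotone tree, $h$ is constant on the path from the root to any
vertex with the same coordinate, so moving the root there keeps the tree
monotone.  We may therefore use any face of maximum width.  If a forest of
components is given, each component uses a widest face among those that are not
hosts.

Finally, suppose that a disconnected graph is embedded only on the sphere.  Its
components and complementary regions are the nodes of a tree, whose edges are
the faces of the components.  Choosing the exterior region roots this tree.  We
choose a region bordered by a face of maximum width~$W$.  If some root admits a
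folding, then face widths never increase away from that root, so all faces on
the path from it to our region have width~$W$.  After rerooting, every new
exterior face and every new host lies on this path.  So the conditions of
Section~\ref{sec:disconnected} still hold.

\subsection{The General Result}

Each of these extensions adds only linear time.

\begin{corollary}
  Let $G$ be a combinatorially embedded planar multigraph, connected or not and
  with or without a designated exterior face.  Given edge lengths and a set of
  angles, we can decide in linear time whether $G$ has a flat folding whose
  flat angles are exactly those in the set.
\end{corollary}

\end{document}
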